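\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}[section]

\newcommand{\Kv}{K_7^{\vee}}
\newcommand{\Ko}{K_{2,2,2,2}}

\begin{document}

\title{A short proof that graphs with no $K_7^{\vee}$-minor are $6$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norin and Totschnig proved that a graph is $6$-colorable if it has no minor
isomorphic to $K_7^{\vee}$, the complete graph on seven vertices with two
adjacent edges removed. We give a short proof of their theorem, relying only on
classical results.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a weakening of the first open case of a conjecture
from 1943.

\begin{conj}[Hadwiger \cite{Had43}]
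For all $t\geq 1$, graphs with no $K_t$-minor are $(t-1)$-colorable.
\end{conj}

The conjecture is true for $t\leq 6$, the last of these cases being due to
Robertson, Seymour and Thomas \cite{RST93}, and a recent preprint \cite{OAI26}
refutes it for large $t$. For $t=7$, progress has come from excluding a graph
slightly smaller than $K_7$. Write $K_7^-$, $\Kv$ and $K_7^=$ for $K_7$ with,
respectively, one edge, two adjacent edges and two disjoint edges removed.
Jakobsen \cite{Jak71} showed that six colors suffice when both $\Kv$ and $K_7^=$
are excluded as minors. We give a new proof of the following strengthening.

\begin{thm}[Norin and Totschnig \cite{NT25}]\label{t:main}
If a graph has no $\Kv$-minor, then it is $6$-colorable.
\end{thm}

Dvo\v{r}\'ak, Norin and Rahman \cite{DNR26} have since proved the corresponding
statement for $K_7^=$. Erginsoy \cite{Erg26} and, independently, Kawarabayashi
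and Simon \cite{KS26} have proved it for $K_7^-$, which implies
Theorem~\ref{t:main}.

All of these proofs, and ours, compare two estimates for a minimal
counterexample: it has few edges because it excludes a minor, and it has few
vertices of small degree because it is hard to color. In \cite{NT25} the first
estimate comes from the following result.

\begin{thm}[Norin and Totschnig \cite{NT25}]\label{t:NT}
Apart from $\Ko$, a $4$-connected graph with $n$ vertices and no $\Kv$-minor has
at most $4n-9$ edges.
\end{thm}

Most of the work in proving Theorem~\ref{t:NT} goes into maintaining
connectivity during the induction and analyzing the neighborhoods of vertices of
degree at most seven. This requires the two paths theorem and several structural
and extremal results on rooted minors. The proofs for $K_7^=$ and $K_7^-$ face
the same task with $5$-separations, and build on Dvo\v{r}\'ak's extremal theorem
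for graphs with five roots \cite{Dvo26}.

We avoid this work by treating $\Ko$ as a second excluded minor instead of an
exception. No connectivity hypothesis is then needed.

\begin{thm}\label{t:extremal}
Every graph with $n\geq 3$ vertices and at least $4n-8$ edges has a $\Kv$-minor
or a $\Ko$-minor.
\end{thm}

Connectivity is used afterwards, to show that a $7$-connected graph with a
$\Ko$-minor has a $\Kv$-minor (Lemma~\ref{l:upgrade}). The second estimate also
becomes simpler. Norin and Totschnig place each vertex of degree seven in a
clique of size five, and then study how such cliques intersect, using theorems
on complete minors in graphs with three cliques. We show that one vertex of
degree seven already gives a $\Kv$-minor.

Section~\ref{s:rooted} contains two lemmas that construct minors from systems of
paths. Theorem~\ref{t:extremal} is proved in Section~\ref{s:extremal} and
Theorem~\ref{t:main} in Section~\ref{s:main}, and Section~\ref{s:remarks}
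discusses the limits of the method. Besides Menger's theorem, the only results
we quote without proof and use are Theorems~\ref{t:packing}, \ref{t:mindeg}
and~\ref{t:Mader}, all published by 1968.

\subsection*{Notation}
Graphs are finite and simple, and colorings are proper. The minimum degree of
$G$ is $\delta(G)$. For $X\subseteq V(G)$, we write $G[X]$ for the subgraph
induced by $X$, $e(X)$ for its number of edges, and $N(X)$ for the set of
vertices outside $X$ with a neighbor in $X$. The set $X$ is \emph{connected} if
$G[X]$ is non-null and connected. Two disjoint sets \emph{touch} if some edge
has an end in each. We often identify a vertex $v$ with the set $\{v\}$.

\section{Rooted models}\label{s:rooted}

An \emph{$H$-model} in $G$ is a family of pairwise disjoint connected sets,
called \emph{bags}, indexed by $V(H)$, in which the bags of adjacent vertices
touch. Thus $G$ has an $H$-minor exactly when it has an $H$-model. Since $\Kv$
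consists of $K_6$ and a further vertex of degree four, we have the following.

\begin{obs}\label{o:six}
If a connected set is disjoint from the bags of a $K_6$-model and touches at
least four of them, then the graph has a $\Kv$-minor.
\end{obs}

The eight bags of a $\Ko$-model fall into four pairs of \emph{opposite} bags,
and any two bags from different pairs touch. Our first lemma is proved by
rooting such a model at two opposite vertices.

\begin{lem}\label{l:upgrade}
Every $7$-connected graph with a $\Ko$-minor has a $\Kv$-minor.
\end{lem}

\begin{proof}
Suppose that $G$ is a counterexample. The following holds for every $\Ko$-model
in every minor of $G$.
\begin{itemize}
\item[(1)] Every path between two opposite bags meets one of the other six bags.
\end{itemize}
Otherwise we could extend one of the two bags along the path until they touch.
Merging a bag of a second pair with a bag of a third pair would then give seven
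bags that touch pairwise, except possibly for the fourth pair. This is a
$K_7^-$-model, and $K_7^-$ contains $\Kv$.

Contract two opposite bags of a model in $G$ to vertices $s$ and $t$. These are
non-adjacent by (1), and any set separating them also separates $G$. By Menger's
theorem they are joined by seven internally disjoint paths. Now let $H$ be a
minor of $G$, with as few vertices as possible, that has seven internally
disjoint paths between two vertices $s,t$ and a $\Ko$-model in which $\{s\}$ and
$\{t\}$ are opposite bags. Fix $s$, $t$ and the paths, and call every such model
\emph{rooted}.
\begin{itemize}
\item[(2)] No edge of the seven paths has both ends in one bag of a rooted
model.
\end{itemize}
Indeed, contracting such an edge would preserve both the paths and the model.

Take a rooted model, and call its bags other than $\{s\}$ and $\{t\}$
\emph{inner}. By (1), each of the seven paths meets an inner bag. Extending the
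inner bags along the paths, we may assume that they contain all internal
vertices of the paths. There are only six inner bags, so two of the seven
neighbors of $s$ on the paths, say $x$ and $y$, lie in the same inner bag $A$.
By deleting an edge from a spanning tree of $H[A]$, partition $A$ into connected
sets $X\ni x$ and $Y\ni y$. They touch each other, and both touch $s$. By
symmetry we may assume that $Y$ touches $t$.

The other five inner bags form a model $\mathcal W$ of the wheel with four
spokes, whose hub is the bag opposite to $A$. We claim that $X$ touches at most
one bag of $\mathcal W$. If it touches two, we can merge two consecutive rim
bags so that the two bags in question remain distinct. This turns $\mathcal W$
into a $K_4$-model, which together with $\{s\}$ and $Y\cup\{t\}$ forms a
$K_6$-model. As $X$ touches four of its bags, Observation~\ref{o:six} gives a
contradiction, proving the claim.

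Since $A$ touches all four rim bags, $Y$ touches at least three of them. Hence
$X$ does not touch $t$, for otherwise the argument of the last paragraph would
apply with $X$ and $Y$ exchanged. Let $z$ be the vertex that follows $x$ on its
path from $s$ to $t$. Then $z\neq t$, and $z\notin A$ by (2). So $z$ lies in a
bag $B$ of $\mathcal W$, and $B$ is the only bag of $\mathcal W$ that $X$
touches. Replace $A$ by $Y$ and $B$ by $B\cup X$. The result is again a rooted
model, because $Y$ touches $s$, $t$, $B\cup X$ and every rim bag other than $B$.
The edge $xz$ now has both ends in one bag, contrary to (2).
\end{proof}

Our second lemma turns two-colored paths into a rooted complete bipartite minor.
It uses the base packing theorem for matroids, which we state for cycle
matroids. If $\Gamma$ is a multigraph and $X\subseteq E(\Gamma)$, let
$k(\Gamma,X)$ be the number of components of the spanning subgraph of $\Gamma$
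with edge set $X$.

\begin{thm}[Edmonds and Fulkerson \cite{EF65}; see {\cite[Chapter 42]{Sch03}}]
\label{t:packing}
Let $\Gamma_1,\ldots,\Gamma_m$ be connected multigraphs whose edges are labeled
by the same set $Y$. If
\[
|Y-X|\geq\sum_{i=1}^m \bigl(k(\Gamma_i,X)-1\bigr)
\qquad\text{for every } X\subseteq Y,
\]
then there are pairwise disjoint sets $Y_1,\ldots,Y_m\subseteq Y$ such that
$Y_i$ is the edge set of a spanning tree of $\Gamma_i$ for each $i$.
\end{thm}

We will only need the next lemma when $|I|+|J|=5$. That case is contained in the
results of Kriesell and Mohr \cite{KM19} on five roots, and the contraction that
opens our proof is theirs. We include a short proof for completeness.

\begin{lem}\label{l:Kempe}
Let $c$ be a coloring of a graph $G$. Let $I,J\subseteq V(G)$ be disjoint and
non-empty, with $|I|\leq 2$, and such that the vertices of $I\cup J$ have
distinct colors. Suppose that for all $p\in I$ and $q\in J$ there is a path
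$P_{pq}$ from $p$ to $q$ using only the colors $c(p)$ and $c(q)$. Then there are
pairwise disjoint connected sets $B_r\ni r$, for $r\in I\cup J$, such that $B_p$
touches $B_q$ for all $p\in I$ and $q\in J$.
\end{lem}

\begin{proof}
We use induction on $|V(G)|$, and may assume that $G$ is the union of the paths.
Call the vertices of $I\cup J$ \emph{roots}. If a non-root $x$ lies on only one
path, then it has exactly two neighbors, and they have the same color. Contract
both edges at $x$ and give the new vertex this color. The coloring remains
proper, the roots remain distinct, and each $P_{pq}$ becomes a walk in the same
two colors. We finish by applying the induction hypothesis and undoing the
contraction. So we may assume that every non-root lies on at least two of the
paths.

For $p\in I$ let $V_p$ be the color class of $p$, and let $Y$ be the set of
non-roots that share their color with a vertex of $J$. If $y\in Y$ has the color
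of $q\in J$, then only the paths $P_{pq}$ with $p\in I$ can contain $y$. As
$|I|\leq 2$, each of them does. Thus $y$ has exactly two neighbors in $V_p$ for
each $p\in I$. Regarding $y$ as an edge between these neighbors, we obtain a
multigraph $\Gamma_p$ with vertex set $V_p$ and edge set $Y$.

The paths $P_{pq}-q$, for $q\in J$, correspond to edge-disjoint paths in
$\Gamma_p$ starting at $p$, and every vertex of $V_p-\{p\}$ lies on at least two
of these. In particular, $\Gamma_p$ is connected. Direct the paths away from
$p$, and let $X\subseteq Y$. Each component of $(V_p,X)$ that does not contain
$p$ is entered by at least two directed edges, and these belong to $Y-X$. Hence
\[
|Y-X|\geq 2\bigl(k(\Gamma_p,X)-1\bigr)\qquad\text{for each } p\in I.
\]
Since $|I|\leq 2$, Theorem~\ref{t:packing} provides disjoint sets
$Y_p\subseteq Y$, for $p\in I$, such that $Y_p$ forms a spanning tree of
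$\Gamma_p$. Set $B_p=V_p\cup Y_p$ for $p\in I$, and $B_q=\{q\}$ for $q\in J$.
These sets are disjoint and connected in $G$, and the last edge of $P_{pq}$
joins $B_p$ to $B_q$.
\end{proof}

\section{Proof of Theorem~\ref{t:extremal}}\label{s:extremal}

We need two classical facts about minimum degree; see also \cite{FW10}.

\begin{thm}[Dirac \cite{Dir52}; Halin and Jung \cite{HJ63}]\label{t:mindeg}
A graph of minimum degree at least three has a $K_4$-minor. A graph of minimum
degree at least four has a $K_5$-minor or a $K_{2,2,2}$-minor.
\end{thm}

Let $G$ be a counterexample to Theorem~\ref{t:extremal} whose number $n$ of
vertices is minimum. As $\binom n2<4n-8$ for $3\leq n\leq 6$, we have $n\geq 7$,
and so $G$ is not complete. We begin with the usual reduction, as in Mader's
work on complete minors \cite{Mad68b}.

\begin{claim}\label{c:triangles}
The ends of every edge have at least four common neighbors, and
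$\delta(G)\geq 5$.
\end{claim}

\begin{proof}
Deleting an isolated vertex, or contracting an edge whose ends have at most
three common neighbors, loses one vertex and at most four edges. Either would
give a smaller counterexample.
\end{proof}

The next step borrows a device familiar from the study of simplicial vertices
and minimal separators (compare \cite{BB98}). Choose a connected set $C$,
maximal subject to $C\cup N(C)\neq V(G)$. This is possible because $G$ is not
complete. Let $S=N(C)$ and $M=V(G)-(C\cup S)$.

\begin{claim}\label{c:size}
$|S|\geq 3$, and $G[S]$ is not a triangle.
\end{claim}

\begin{proof}
The sets $C\cup S$ and $M\cup S$ are proper subsets of $V(G)$, and each has at
least six vertices since $\delta(G)\geq5$. By the minimality of $G$,
\[
4n-8\leq e(C\cup S)+e(M\cup S)-e(S)\leq 4(n+|S|)-18-e(S).
\]
Thus $e(S)\leq 4|S|-10$, which gives both assertions.
\end{proof}

\begin{claim}\label{c:join}
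Every vertex of $S$ is adjacent to every vertex of $M$, and
\[
\delta(G[S])+\delta(G[M])\geq 4.
\]
\end{claim}

\begin{proof}
If some $x\in S$ had a non-neighbor in $M$, then $C\cup\{x\}$ would contradict
the maximality of $C$. Now let $x$ and $u$ be vertices of minimum degree in
$G[S]$ and $G[M]$, respectively. They are adjacent, and $u$ has no neighbor in
$C$. So each of their common neighbors is a neighbor of $x$ in $S$ or a neighbor
of $u$ in $M$, and the inequality follows from Claim~\ref{c:triangles}.
\end{proof}

Let $d=\delta(G[S])$. In each of the following cases we use
Claim~\ref{c:join}, together with the fact that $C$ touches every vertex of $S$.

\begin{itemize}
\item Suppose that $d\geq 4$, and pick $u\in M$. By Theorem~\ref{t:mindeg},
$G[S]$ has a $K_5$-model or a $K_{2,2,2}$-model. Adding the bags $C$ and $\{u\}$
gives a $K_7^-$-model or a $\Ko$-model.

\item Suppose that $d=3$. Then $G[S]$ has a $K_4$-model by
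Theorem~\ref{t:mindeg}, and $G[M]$ has an edge. The ends of this edge complete a
$K_6$-model, and $C$ touches four of its bags.

\item Suppose that $d=2$. Then $G[M]$ has a cycle, and hence a $K_3$-model. By
Claim~\ref{c:size} we have $|S|\geq 4$, so there are distinct $w,x,y,z\in S$
with $x$ adjacent to $y$. The bags $C\cup\{w\}$, $\{x\}$ and $\{y\}$ complete a
$K_6$-model, and $z$ touches at least four of its bags.

\item Suppose that $d\leq 1$. Then $G[M]$ has a $K_4$-model by
Theorem~\ref{t:mindeg}. By Claim~\ref{c:size} there are distinct $w,x,y\in S$.
The bags $C\cup\{w\}$ and $\{x\}$ complete a $K_6$-model, and $y$ touches at
least five of its bags.
\end{itemize}

In the first case $G$ has a $\Kv$-minor or a $\Ko$-minor, and in the others it
has a $\Kv$-minor by Observation~\ref{o:six}. This contradiction proves
Theorem~\ref{t:extremal}. \qed

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

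A graph is \emph{$7$-contraction-critical} if it has chromatic number seven and
all its proper minors are $6$-colorable. Like the proofs in \cite{DNR26,NT25},
ours starts from a theorem of Mader.

\begin{thm}[Mader \cite{Mad68a}]\label{t:Mader}
Every $7$-contraction-critical graph other than $K_7$ is $7$-connected.
\end{thm}

Suppose that Theorem~\ref{t:main} is false, and let $G$ be a minor-minimal
counterexample. Then $G$ is $7$-contraction-critical and is not $K_7$, so it is
$7$-connected.

\begin{claim}\label{c:seven}
$G$ has a vertex of degree seven.
\end{claim}

\begin{proof}
By Lemma~\ref{l:upgrade}, $G$ has no $\Ko$-minor. So its average degree is less
than eight by Theorem~\ref{t:extremal}, while $\delta(G)\geq 7$.
\end{proof}

Fix such a vertex $v$. The next claim is the standard contraction and recoloring
argument, which goes back to Dirac \cite{Dir60}; see also \cite{NT25,RS17}.

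\begin{claim}\label{c:coloring}
Let $A\subseteq N(v)$ be independent with $|A|\geq 2$, and let $T=N(v)-A$. Then
$|A|=2$. Moreover, $G-v$ has a $6$-coloring in which both vertices of $A$ have
color $6$, the vertices of $T$ have colors $1,\ldots,5$, and any two vertices of
$T$ are joined by a path in $G-v$ using only their two colors.
\end{claim}

\begin{proof}
Contract $A\cup\{v\}$ to a vertex, and $6$-color the resulting proper minor so
that this vertex has color $6$. This yields a $6$-coloring of $G-v$ in which
every vertex of $A$, and no vertex of $T$, has color $6$. As $G$ is not
$6$-colorable, every $6$-coloring of $G-v$ uses all six colors on $N(v)$. Hence
$|A|=2$, and the five vertices of $T$ have colors $1,\ldots,5$. Suppose that
$p,q\in T$ lie in different components of the subgraph induced by their two
colors. Exchanging these colors on the component containing $p$ removes the
color of $p$ from $N(v)$, a contradiction.
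\end{proof}

\begin{claim}\label{c:cliques}
There are distinct non-adjacent $a,b\in N(v)$ such that $N(v)-\{a,b\}$ can be
partitioned into cliques $I$ and $J$ with $1\leq |I|\leq 2$.
\end{claim}

\begin{proof}
Let $F$ be the complement of $G[N(v)]$. It is triangle-free by
Claim~\ref{c:coloring}, and it has an edge since $G$ has no $K_8$ subgraph. It
suffices to find an edge $ab$ of $F$ such that the five-vertex graph $F-a-b$ is
bipartite.

A triangle-free graph on five vertices is either bipartite or a $5$-cycle. So
take any edge $ab$ of $F$, and suppose that $F-a-b$ is a cycle
$u_1u_2u_3u_4u_5$. In $F$, each of $a$ and $b$ has at most two neighbors on this
cycle, and so we may assume that $u_1$ is adjacent to neither. Then $u_1$ has
degree one in $F-u_2-u_3$. This graph is therefore bipartite, and the edge
$u_2u_3$ is as required.
\end{proof}

Take $a,b,I,J$ as in Claim~\ref{c:cliques}, and the coloring given by
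Claim~\ref{c:coloring} for $A=\{a,b\}$ and $T=I\cup J$. Apply
Lemma~\ref{l:Kempe} to the subgraph of $G-v$ induced by the colors $1,\ldots,5$.
Since $I$ and $J$ are cliques, the resulting sets $B_r$, for $r\in T$, touch
pairwise. Together with $\{v\}$ they form a $K_6$-model that avoids $a$ and $b$.

By Claim~\ref{c:coloring}, $N(v)$ has no independent set of size three, so each
of the five vertices of $T$ is adjacent to $a$ or $b$. Hence one of $a,b$ has at
least three neighbors in $T$. It is also adjacent to $v$, and so it touches at
least four bags of the $K_6$-model. By Observation~\ref{o:six}, $G$ has a
$\Kv$-minor. This contradiction proves Theorem~\ref{t:main}. \qed

\section{Concluding remarks}\label{s:remarks}

Theorem~\ref{t:extremal} is sharp. Graphs built by repeatedly gluing copies of
$K_6$ along triangles have $4n-9$ edges, and they contain neither $\Kv$ nor
$\Ko$ as a minor, because both of these are $4$-connected.

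Together, Theorem~\ref{t:extremal} and Lemma~\ref{l:upgrade} give the bound of
Theorem~\ref{t:NT} for $7$-connected graphs, which is all that the coloring
argument requires. We have not reproved it for $4$-connected graphs.

Finally, Theorem~\ref{t:extremal} becomes false if $\Kv$ is replaced by $K_7^=$
or $K_7^-$. As noted in \cite{NT25}, joining $K_4$ completely to a large matching
gives a graph with about $9n/2$ edges and no $K_7^=$-minor. Such a graph has no
$K_7^-$-minor or $\Ko$-minor either. It would be interesting to know whether
excluding a few further minors, each eliminated as in Lemma~\ref{l:upgrade},
leads to short proofs of the coloring theorems of \cite{DNR26,Erg26,KS26}.

\end{document}
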